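# Passing stars, a mirror sun, and … punctuality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silagadze suggested that Nemesis, the conjectured solar companion behind periodic mass extinctions, is invisible because it is made of mirror matter. Such a star can still be judged by its timekeeping, but the existing objection on this ground has no confidence level and concerns light companions. We find the exact distribution of the impulses that passing stars give to a binary. In first-order, orbit-averaged perturbation theory it bounds the probability that a companion of any mass and eccentricity keeps time. The proposed Nemesis holds a 27 Myr period to the claimed 2% for 460 Myr with probability below 0.07%, ten times less than the published stellar noise would give. The probability stays below 1% for every companion up to three solar masses, on any ellipse. The looser demand of arriving within ±3 Myr gives the proposed Nemesis at most 6%.

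## 1 Introduction

Imagine that you must certify an old watch from its logbook. Nobody recorded how it was set or at what rate it was meant to run, so you fit both from the log. The fit hides much of the wandering, and a poor watch may look respectable. To condemn it fairly, you need the probability that so poor a watch leaves so good a log.

Our watch is the mirror Nemesis of Silagadze [1] and of Foot and Silagadze [2], a companion of mass about $0.1M_\odot$ and eccentricity about 0.7. Its perihelion passages are the ticks, and the fossil record is the log. The conclusion of [1] was that nothing known rules this object out. Mirror matter hides it from telescopes, however, and not from the gravity of passing stars.

Below we bound the probability that such a clock looks regular. The general result is inequality (12), and its consequences are tabulated in Section 6. We begin with clocks in general.

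## 2 Arithmetics of a wandering clock

Measure time $t$ in units of the nominal period $P$. Let the relative period change by small jumps $\xi_j$ at times $t_j$, and let $T_n$ be the date of the $n$-th tick.

Select ticks $n_0<\dots<n_{d+1}$, with gaps $g_i=n_i-n_{i-1}$. The mean period in the $i$-th gap is $Q_i=(T_{n_i}-T_{n_{i-1}})/g_i$. To first order in the jumps,

$$X_i\equiv\frac{Q_{i+1}-Q_i}{P}=\sum_j H_i(t_j)\,\xi_j,\qquad i=1,\dots,d. \tag{1}$$

Here $H_i$ equals 1 at $n_i$, vanishes at the other selected ticks, and is linear in between. The unknown setting and rate have dropped out of $X$.

Suppose the probability density of $X$ nowhere exceeds $F$. The chance of passing a test is then at most $F$ times the volume of $X$-space that the test accepts. We use two tests.

**Test A** asks that all $Q_i$ fit in an interval of length $P\Delta$. There are $d+1$ choices for the smallest $Q_i$, and the excesses of the others over it fill a cube. Hence

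$$p_A\le (d+1)\,\Delta^d F. \tag{2}$$

**Test B** asks that the selected ticks lie within $\pm\delta$ of some strictly periodic sequence. Then $X$ lies in a linear image of a cube of edge $2\delta/P$. The volume of the image is $(2\delta/P)^d$ times the sum of the moduli of the $d\times d$ minors of the map.

The map from the dates to $(T_{n_0},Q_1,PX)$ is triangular, with determinant $1/\prod g_l$. The first two columns of its inverse are $(1,\dots,1)$ and $(n_i-n_0)_i$. By Jacobi's rule for complementary minors, the minor omitting ticks $i<j$ has modulus $(n_j-n_i)/\prod g_l$. So

$$p_B\le\Big(\frac{2\delta}{P}\Big)^d\,\frac{\sum_{i<j}(n_j-n_i)}{\prod_l g_l}\,F. \tag{3}$$

For a Gaussian random walk with rms step $\sigma$ per revolution, $X$ has covariance $\sigma^2\Gamma$, where

$$\Gamma_{ij}=\int H_iH_j\,dt,\qquad \Gamma_{ii}=\frac{g_i+g_{i+1}}3,\qquad\Gamma_{i,i+1}=\frac{g_{i+1}}6 .$$

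In that case $F=(2\pi\sigma^2)^{-d/2}(\det\Gamma)^{-1/2}$. Our task is to find the replacement for this formula when the jumps come from real stars.

## 3 The regularity mystery

Raup and Sepkoski reported a 26 Myr rhythm in marine extinctions [3], and Nemesis was proposed to explain it [4]. Infrared searches have since left little room for a luminous companion [5], but they say nothing about a mirror one. Pulsar timing responds to any mass, yet for a solar mass it reaches only about 0.1 pc [6]. Nemesis should now be several times farther away.

The strongest objection that applies to mirror matter is due to Melott and Bambach [7]. They found a 27 Myr signal extending over almost 500 Myr. They put the variation of its period at under 10% from the spectrum, and under 2% from the timing of extinctions. Their later analysis has 10 of 19 extinction episodes of the last 470 Myr within ±3 Myr of a fixed timetable [8]. The periodicity itself is disputed [9], and we shall treat its regularity as a premise.

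Melott and Bambach compared this regularity with the orbit calculations of 1984 [10], in particular with Hills's stellar perturbation of 4% per revolution. They inferred a drift of 15–30% and judged Nemesis to be excluded, without computing a probability.

The size of the drift does not settle the matter. A unit jump at a fraction $u$ of a record of $N$ cycles produces a ramp in the dates. After the best straight line is subtracted, this ramp has squared norm $P^2N^3u^3(1-u)^3/3$. Summing over the jumps gives an rms timing error

$$\sigma P\sqrt{N^3/420}.$$

For $\sigma=4\%$ and $N=17$ this is only 3.7 Myr, about the tolerance used in [8]. A clock with Hills's noise could well pass.

There is also a gap peculiar to the mirror hypothesis. An invisible companion need not be light, and a heavy one is harder to disturb. Both difficulties call for a new calculation of the noise.

## 4 The Coulomb logarithm mystery

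Stellar perturbations of wide binaries are usually treated as diffusion, with a Coulomb logarithm fixed by cutoffs [11]. Caputo, Tomaselli and Hamilton recently obtained the diffusion coefficients with the exact encounter geometry [12]. Collins and Sari showed that the evolution can instead be a Lévy flight, and analysed the close and distant limits [13]. For Nemesis the important encounters lie between these limits, so we need the whole distribution.

Our model makes three approximations.

1. Stars are point masses. They arrive as a Poisson stream from isotropic directions and act impulsively.
2. All perturbations are taken to first order.
3. We average over the orbit. Each encounter finds Nemesis at a random phase of its ellipse and affects the dates through the change of period. The direct shift of orbital phase, smaller by a factor of order $1/(2\pi g_i)$, is dropped.

Let $M$ be the companion's mass, $a$ the semi-major axis, and $v_c^2=G(M_\odot+M)/a$. By Kepler's third law, a relative impulse $\Delta\mathbf v$ changes the relative period by

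$$\xi=3\,\mathbf v\cdot\Delta\mathbf v/v_c^2 .$$

Consider a star of mass $m$ and speed $V$, and put $\beta=2Gm/V$. Regard the plane perpendicular to its path as the complex plane. The Sun and Nemesis project to $\mp s/2$, and the star crosses at $z$. Then

$$\Delta v=\beta\,\bar w,\qquad w=\frac1{z-s/2}-\frac1{z+s/2}=\frac{s}{z^2-s^2/4}.$$

Each $w$ comes from the two roots of $z^2=s^2/4+s/w$. Each root contributes $d^2z=s^2d^2w/(4|z|^2|w|^4)$. The cross section for a given impulse is therefore exactly

$$d\Sigma=\frac{s\;d^2w}{2|w|^3\,|1+sw/4|}. \tag{4}$$

This single expression contains the tidal law $|w|^{-3}$ and the Rutherford law $|w|^{-4}$.

Let $\nu$ be the number of jumps per revolution, regarded as a measure in $\xi$. We shall need

$$\psi(k)=\int(1-\cos k\xi)\,d\nu .$$

The integrand is even in $w$, so we may symmetrize (4). Since $|1+\zeta|^2+|1-\zeta|^2=2(1+|\zeta|^2)$, convexity of $x^{-1/2}$ gives

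$$\frac12\Big(\frac1{|1+\zeta|}+\frac1{|1-\zeta|}\Big)\ge\frac1{\sqrt{1+|\zeta|^2}},\qquad \zeta=\frac{sw}4 .$$

Let $\theta$ and $\theta'$ be the angles that the star's path makes with the separation $\mathbf r$ and with $\mathbf v$. Then $s=r\sin\theta$. Put $\kappa=3\beta|k|v\sin\theta'/v_c^2$. Integrating over the direction of $w$ yields

$$\int(1-\cos k\xi)\,d\Sigma\ge\pi\kappa^2\Lambda\Big(\frac{4\kappa}s\Big),\qquad
\Lambda(q)=\frac4{q^2}\int_0^\infty\frac{1-J_0(q\rho)}{\rho^2\sqrt{1+\rho^2}}\,d\rho . \tag{5}$$

The function $\Lambda$ replaces the Coulomb logarithm and needs no cutoffs.

To evaluate it, set $\Phi=q^2\Lambda/4$. Modified Bessel functions have argument $q/2$ unless another is shown. The standard integral $\int_0^\infty J_0(q\rho)(1+\rho^2)^{-1/2}d\rho=I_0K_0$ gives $\Phi''+\Phi'/q=I_0K_0$. Integrating from zero, we find $\Phi'=\frac q2(I_0K_0+I_1K_1)$ and

$$\Lambda(q)=2(I_0K_0+I_1K_1)-\frac4qI_1K_0=4\int_0^1 y\ln\frac1y\;I_0\Big(\frac{qy}2\Big)K_0\Big(\frac{qy}2\Big)dy. \tag{6}$$

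For small $q$ this is approximately $(1+q^2/32)\,[\ln(4/q)+1-\gamma_E]$. For large $q$ it is $4/q-4/q^2+2/q^3+\dots$

By the addition theorem, $I_nK_n$ is the $n$-th Fourier coefficient of the positive function $K_0(q|\sin\frac\varphi2|)$. Two properties follow.

- **$\Lambda$ is decreasing, and convex in $\ln q$.** By (6) it is an average of functions $K_0(\text{const}\cdot q)$. These decrease and satisfy $(x\partial_x)^2K_0(x)=x^2K_0(x)>0$.
- **$\Phi$ is convex**, because $\Phi''=\frac12(I_0K_0-I_1K_1)>0$.

Each property lets us average (5) over the orbit and over directions. Denote this average by $\langle\cdot\rangle$.

For the first estimate, apply Jensen's inequality in $\ln q$ with weight $\kappa^2$. We have $\langle\kappa^2\rangle=6\beta^2k^2/v_c^2$. In terms of the eccentric anomaly $E$, the normalized weight is $(1+e\cos E)(1-P_2(\cos\theta'))$, with $P_2$ the Legendre polynomial. Also

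$$\frac{4\kappa}{s}=\frac{12\beta|k|}{av_c}\,\frac{(1+e\cos E)^{1/2}}{(1-e\cos E)^{3/2}}\,\frac{\sin\theta'}{\sin\theta}.$$

Put $\eta=\sqrt{1-e^2}$. The Fourier series of the logarithm shows that the weighted mean of $\ln(1\pm e\cos E)$ is $\ln\frac{1+\eta}2\pm(1-\eta)$.

The isotropic mean of $P_2(\cos\theta)\ln\sin\theta$ is $-1/6$. By the Legendre addition theorem, the weighted directional mean of $\ln(\sin\theta'/\sin\theta)$ is thus $\frac14\sin^2\chi$, where $\chi$ is the angle between $\mathbf r$ and $\mathbf v$. Finally, $\sin^2\chi=\eta^2/(1-e^2\cos^2E)$ has weighted mean $\eta$. Together these give

$$\langle\kappa^2\Lambda\rangle\ge A\Big(\frac{\beta k}{v_c}\Big)^2\Lambda\Big(\frac{B\beta|k|}{av_c}\Big), \tag{7}$$

with

$$A=6,\qquad B=12\exp\Big(2-\frac{7\eta}4-\ln\frac{1+\eta}2\Big). \tag{8}$$

Since $B$ increases with $e$, the value computed for one eccentricity also covers all rounder orbits.

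For the second estimate, write $\kappa^2\Lambda=\frac14s^2\Phi(4\kappa/s)$ and apply Jensen's inequality with weight $s^2$:

$$\langle\kappa^2\Lambda\rangle\ge\tfrac14\langle s^2\rangle\,\Phi\big(4\langle s\kappa\rangle/\langle s^2\rangle\big).$$

As $\Phi$ is convex and $\Phi(0)=0$, the right side increases with $\langle s\kappa\rangle$ and decreases with $\langle s^2\rangle$. On every ellipse,

$$\langle s^2\rangle=\tfrac23a^2\big(1+\tfrac32e^2\big)\le\tfrac53a^2,\qquad
\langle rv\rangle=\frac{av_c}{2\pi}\int_0^{2\pi}\sqrt{1-e^2\cos^2E}\,dE\ge\frac{2av_c}{\pi}.$$

The isotropic means of $\sin\theta$ and $\sin^2\theta$ are $\pi/4$ and $2/3$. The Cauchy–Schwarz inequality for the covariance then shows that the directional mean of $\sin\theta\sin\theta'$ is at least $\pi^2/8-2/3$. Thus $\langle s\kappa\rangle\ge1.0829\,\beta|k|a/v_c$, and (7) holds for every eccentricity with

$$A=0.70,\qquad B=2.6. \tag{9}$$

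Now let $f$ be the rate at which stars of a given $\beta$ pass within a distance $R_0$. Their flux is $f/\pi R_0^2$. Summing over the stellar population, we obtain

$$\psi(k)\ge\psi_-(k)\equiv\frac{AP k^2}{R_0^2v_c^2}\sum f\beta^2\,\Lambda\Big(\frac{B\beta|k|}{av_c}\Big), \tag{10}$$

with either (8) or (9). The function $\psi_-$ is convex, and $\psi_-(k)/k^2$ decreases with $|k|$.

## 5 Passing stars and the timetable

We now turn (10) into a bound on the density of $X$. The device of combining Fourier inversion with the Brascamp–Lieb inequality is borrowed from Ball [14] and from Rudelson and Vershynin [15].

For $\lambda\in\mathbb R^d$ put $k_\lambda(t)=\sum_i\lambda_iH_i(t)$. Equation (1) and Campbell's formula for a Poisson sum give

$$\big|\mathbb E\,e^{i\lambda\cdot X}\big|=\exp\Big(-\int\psi(k_\lambda(t))\,dt\Big).$$

The mean force of distant stars affects only the phase of this expectation. By Fourier inversion, the density of $X$ is everywhere at most

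$$\frac1{(2\pi)^d}\int d^d\lambda\,\exp\Big(-\int\psi_-(k_\lambda(t))\,dt\Big). \tag{11}$$

Substitute $y=\Gamma^{1/2}\lambda$, and write $\Gamma^{-1/2}H(t)=\sqrt{c(t)}\,u(t)$ with $|u|=1$. Then

$$k_\lambda=\sqrt c\;u\cdot y,\qquad \int c\,uu^{\mathsf T}dt=\mathbb 1,\qquad\int c\,dt=d.$$

The function $c=H^{\mathsf T}\Gamma^{-1}H$ is convex on each gap, so its maximum is $\max_i(\Gamma^{-1})_{ii}$. Choose $\tau>0$ with $\tau\max c\le1$. Because $\psi_-/k^2$ decreases,

$$\psi_-(\sqrt c\,x)\ge c\,\tau\,\psi_-(x/\sqrt\tau).$$

The integrand of (11) is therefore at most $\exp\int c\ln\phi(u\cdot y)\,dt$, where $\phi(x)=\exp[-\tau\psi_-(x/\sqrt\tau)]$.

The geometric Brascamp–Lieb inequality [14] states the following. If unit vectors $u_l$ and weights $c_l>0$ satisfy $\sum c_lu_lu_l^{\mathsf T}=\mathbb 1$, then for nonnegative integrable $\phi$,

$$\int_{\mathbb R^d}\prod_l\phi(u_l\cdot y)^{c_l}\,d^dy\le\Big(\int_{\mathbb R}\phi\Big)^d .$$

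To apply it, replace the $t$-integral by a composite two-point Gauss rule on each gap. This preserves the matrix identity exactly, since $c\,uu^{\mathsf T}$ is quadratic on a gap. Refining the mesh and using Fatou's lemma returns us to the integral.

We have shown that the density of $X$ is bounded by

$$\boxed{\;F=\frac1{\sqrt{\det\Gamma}}\left(\frac{\sqrt\tau\,W}{\pi}\right)^{d},\qquad W=\int_0^\infty e^{-\tau\psi_-(k)}\,dk\;} \tag{12}$$

for any $0<\tau\le1/\max_i(\Gamma^{-1})_{ii}$. Together with (2), (3) and (10), this is our main result. It holds for any companion mass, any eccentricity and any choice of ticks. For Gaussian noise it reproduces the exact peak density of Section 2, so its constant cannot be lowered in general.

At first order, the Galactic tide, interstellar clouds and dating errors add to $X$ a vector independent of the stellar impulses. Convolution cannot raise the maximum of a density. Hence **(12) remains valid with these effects included**, whatever their size or statistics within the first-order model.

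## 6 Nemesis – a punctual sun?

Take $P=27$ Myr. The timetable of [8] has 18 ticks, from which we select $n=0,4,8,13,17$. Then

$$d=3,\qquad\det\Gamma=\frac{562}{27},\qquad\max_i(\Gamma^{-1})_{ii}=0.399 .$$

So $\tau=2.5$ is allowed, and $F=0.02794\,W^3$. Equations (2) and (3) become

$$p_A\le8.94\cdot10^{-7}\,W^3\Big(\frac\Delta{2\%}\Big)^3,\qquad
p_B\le8.24\cdot10^{-5}\,W^3\Big(\frac\delta{3\ \mathrm{Myr}}\Big)^3. \tag{13}$$

For the stars we use the thirteen types in Table I of Rickman et al. [16]. Their total rate is 10.5 passages per Myr within $R_0=1$ pc, about half of a later Gaia estimate [17].

We give each type a flux-weighted Maxwellian, proportional to $V^3e^{-V^2/2\sigma_V^2}$, with the tabulated mean speed $\bar V$. The mean of $V^{-2}$ is then $9\pi/(16\bar V^2)$. The geometric mean speed, with weight $V^{-2}$, is $\bar V/1.774$.

Convexity in $\ln q$ allows us to replace $\beta$ inside $\Lambda$ by its geometric mean, with weight $f\beta^2$, over any group of stars. This only lowers $\psi_-$. We use five groups.

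For $M=0.1M_\odot$ and $e\le0.7$ we have $a=0.4504$ pc, $v_c=0.1025$ km/s and $B=29.65$. The resulting lower bound is

$$\psi_1(k)=k^2\sum_lD_l\,\Lambda(q_l|k|),$$

with the following coefficients. Masses are in $M_\odot$, speeds in km/s and $f$ in Myr$^{-1}$.

| Types | $10^4\sum fm^2/\bar V^2$ | geometric mean of $m/\bar V$ | $10^3D_l$ | $q_l$ |
|---|---|---|---|---|
| B0 | 6.69 | 0.366 | 1.350 | 3.59 |
| A0, A5, giants | 10.00 | 0.0913 | 2.017 | 0.895 |
| F0, F5 | 3.97 | 0.0430 | 0.800 | 0.421 |
| G0 to M0, white dwarfs | 6.86 | 0.0148 | 1.384 | 0.145 |
| M5 | 1.05 | 0.00405 | 0.212 | 0.0397 |

Formula (6) then gives:

| $k$ | 0.25 | 0.5 | 1 | 2 | 3 | 4 | 6 | 8 | 12 | 16 | 20 | 24 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $\psi_1$ | 0.0013 | 0.0043 | 0.0135 | 0.0407 | 0.076 | 0.116 | 0.209 | 0.314 | 0.545 | 0.796 | 1.06 | 1.33 |

Simpson's rule gives $\int_0^{24}e^{-2.5\psi_1}dk=8.72$. By convexity the remaining tail is at most 0.21. We take $W=9.0$, so that $F=20.4$.

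Hills's Gaussian walk has $F=217$ for the same ticks. Our bound is ten times smaller, and matches a Gaussian walk of 8.8% per revolution.

Other companions require no new function. Put $x=[(M_\odot+M)/1.1M_\odot]^{2/3}$ and $b=B/29.65$. At fixed period, both $v_c^2$ and $av_c$ are proportional to $x$. Therefore

$$W=\frac xb\int_0^\infty\exp\Big(-\frac{2.5\,A\,x}{6\,b^2}\,\psi_1(k)\Big)dk .$$

Convexity of $\psi_1$ makes $W$ increase with $x$, so each row of the next table covers all lighter companions too. The integrals were evaluated by hand in the same way and rounded upward. The first four columns of results use (8) with $e\le0.7$, and the last two use (9).

| $M/M_\odot$ | $W$ | $p_A$ (2%) | $p_B$ (1 Myr) | $p_B$ (3 Myr) | $W$, any $e$ | $p_A$ (2%), any $e$ |
|---|---|---|---|---|---|---|
| 0.1 | 9.0 | 0.07% | 0.23% | 6% | 15.9 | 0.36% |
| 1 | 10.0 | 0.09% | 0.31% | 8.3% | 18.4 | 0.56% |
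| 3 | 11.4 | 0.14% | 0.46% | 13% | 21.9 | 0.94% |
| 10 | 14.1 | 0.26% | 0.86% | 24% | 28.4 | 2.1% |
| 100 | 23.5 | 1.2% | 4.0% | – | 52 | 13% |

The row $M=3M_\odot$ is the natural limit for a mirror sun. Exact mirror symmetry gives mirror stars the same microphysics as ours. Stars much heavier than this do not live for 460 Myr, and white dwarfs and neutron stars are lighter.

The table must be read together with its premises. We have interpreted the 2% of [7] as the total spread of the four mean periods. If it means ±2%, the entries for $p_A$ must be multiplied by eight. The 10% spectral limit alone gives $p_A\le8.2\%$ for the proposed Nemesis. Test B assumes that the rhythm holds at the five selected ticks, although not every tick has a recorded extinction. Formula (12) accepts any other selection.

We have not bounded the terms beyond first order. The most important are the nonlinear response to large impulses and the coupling of impulses to the Galactic tide. The tide has about a tenth of the strength of the binary's own attraction. If such corrections, or a smaller stellar flux, multiply $\psi_-$ by a factor $\epsilon<1$, convexity gives $\epsilon\psi_-(k)\ge\psi_-(\epsilon k)$. Every probability bound in the table then grows by at most $\epsilon^{-3}$. A 20% reduction would at most double them.

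## 7 Conclusions

The mirror Nemesis hypothesis can be tested quantitatively without seeing the star. The cross section (4) describes near and distant encounters together, and inequality (12) converts it into a limit on the accuracy of any Keplerian clock among the stars. To our knowledge this is the first confidence bound for the regularity objection of [7], and the first that covers the heavy companions which mirror matter permits.

If the extinction period has been constant to 2%, then within our approximations the companion of [1] is excluded as its cause at better than 99.9%. Every mirror star up to $3M_\odot$ is excluded at 99%, whatever its eccentricity.

If only a tolerance of ±3 Myr is trusted, our bound gives 94% for the proposed Nemesis, which is not decisive. It improves as the cube of the tolerance. Establishing the same five ticks to ±1 Myr would exclude, at 99%, every companion up to $10M_\odot$ with $e\le0.7$.
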